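# A short proof of the Herrera–Sánchez theorem on lightconvex boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrera and Sánchez proved that three properties of a globally hyperbolic cone structure with timelike boundary are equivalent: the boundary is lightconvex, the interior is causally simple, and the space of cone geodesics of the interior is Hausdorff. We give a short proof in the same generality. It rests on an elementary maximum principle for light rays and on sliding a point along a time line. The only causality theory we quote is that of convex neighbourhoods in manifolds without boundary.

## 1. Introduction

Let $M$ be a manifold with boundary of dimension $n+1\ge2$, with interior $\mathring M$. The definitions used in the following statement are recalled in §2.

**Theorem** (Herrera–Sánchez [HS, Theorems 1.2 and 3.11]). *For a cone structure on $M$ with timelike boundary, consider these properties:*

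- *(1) $\partial M$ is infinitesimally lightconvex;*
- *(1′) $\partial M$ is locally lightconvex;*
- *(2) $\mathring M$ is causally simple;*
- *(3) the space $\mathcal N$ of cone geodesics of $\mathring M$ is Hausdorff.*

*Properties (1) and (1′) are equivalent. If $M$ is causally simple, they are equivalent to (2). If $M$ is globally hyperbolic, all four are equivalent.*

On the way we also prove [HS, Theorem 1.1], the version of (1)⇔(1′) for semi-Finsler metrics and geodesics of any causal type (Proposition 3).

### Previous work

To my knowledge, the only earlier proof of the Theorem is that of [HS]. It has two substantial steps.

*From infinitesimal to local convexity.* The Riemannian case is due to Bishop [B]. Bartolo, Caponio, Germinario and Sánchez [BCGS] treated Finsler metrics. By projecting a geodesic onto the boundary, they obtained $u''\le C(u+|u'|)$ for its height $u\ge0$ above the boundary. Caponio [C] carried this over to semi-Riemannian metrics. He noted in [C, §4.1] that the argument fails for lightconvexity, since the projection of a lightlike vector need not be lightlike.

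Hintz and Uhlmann [HU, Lemma 2.3] settled the Lorentzian lightlike case differently. They foliate part of the exterior by strictly lightconvex barriers and approximate tangent rays by transverse ones. This is the argument that [HS] extends to semi-Finsler metrics.

*From lightconvexity to causal simplicity.* Here [HS] first adapts the causality theory of manifolds with boundary from [S, AFS], including openness of chronological futures and the push-up property. It then studies a Lipschitz horismotic curve at its first contact with the boundary. The corner there is removed by a variation built with Chern parallel transport.

A related result of Hedicke and Suhr [HeSu] gives (2)⇒(3) for open subsets of globally hyperbolic Lorentzian manifolds.

### What is new

We replace both steps.

1. We project inside the bundle of lightlike directions rather than in $M$. The inequality of [BCGS] then holds for light rays too, by the mean value theorem. It yields a maximum principle with no sign assumption on $u$ (Lemma 2). One argument covers all causal types, without barriers or approximation.

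2. We show that lightconvexity makes the causal relation of $\mathring M$ the restriction of that of $M$, with no causality hypothesis (Proposition 4). Then (1)⇒(2) is immediate. The proof uses no chronological relation, push-up, parallel transport or variation of curves.

The other implications follow the outline of [HS]: a grazing ray for the converses, and a limit of rays in a compact diamond for (1)⇒(3). We prove them from the definitions, without importing the causal ladder for manifolds with boundary. No result of [HS], [HU], [BCGS] or [AFS] is used.

## 2. Definitions and background

As in [HS], all data are smooth, and $M$ is a closed domain in a manifold without boundary $\widehat M$ to which the data extend. Write $M=\{\rho\ge0\}$, where $0$ is a regular value of $\rho$. Fix a complete Riemannian metric $h$ on $\widehat M$. Norms and lengths refer to $h$, and $\pi$ is the projection of $T\widehat M$.

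**Semi-Finsler metrics.** A semi-Finsler metric is a positively 2-homogeneous function $L$ on an open conic subset of $T\widehat M\setminus0$ whose fibre Hessian $2g_v$ is non-degenerate. Its fibre derivative at $v$ is $2g_v(v,\cdot)\neq0$. A vector is *timelike*, *lightlike* or *spacelike* according as $L>0$, $L=0$ or $L<0$. Geodesics keep their type. The boundary is *non-degenerate* if $\ker g_w(w,\cdot)\ne T_z\partial M$ for every lightlike $w\in T_z\partial M$.

Fix one of the three types, or the type "arbitrary". Let $\Sigma$ be the manifold of unit vectors of that type. We parametrize geodesics by $h$-arclength. By homogeneity, their velocities are then the integral curves of a vector field $X$ on $\Sigma$. Let $\Phi_s$ be its flow, and put $\gamma_v(s)=\pi(\Phi_sv)$. On $\Sigma$ define
$$r=\rho\circ\pi,\qquad r'=Xr,\qquad r''=Xr',\qquad Z=\{r=r'=0\}.$$
Since $r'(v)=d\rho(v)$, the set $Z$ consists of the vectors of $\Sigma$ tangent to $\partial M$.

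For the chosen type, $\partial M$ is *infinitesimally convex* if $r''\le0$ on $Z$. This is the condition $II^w(w,w)\ge0$ of [HS], because
$$r''(w)=(\rho\circ\gamma_w)''(0)=-II^w(w,w)\,d\rho(\eta)\qquad(w\in Z),$$
where $II$ is the second fundamental form for an inward transversal $\eta$. The boundary is *locally convex* if every geodesic $[0,b]\to M$ of that type which starts tangent to $\partial M$ lies in $\partial M$. For the lightlike type we say *lightconvex*.

**Cone structures.** A cone structure is a smooth field of hypersurfaces $\mathcal C_x=\partial A_x\setminus\{0\}$. Here $A_x$ is an open convex cone whose closure contains no line, and $\mathcal C_x$ is strongly convex in the non-radial directions.

By [JS, Theorem 1.1], there is a semi-Finsler metric $L$ of signature $(+,-,\dots,-)$, defined near $A\cup\mathcal C$, with $A=\{L>0\}$ and $\mathcal C=\{L=0\}$. Its unparametrized lightlike geodesics depend only on $\mathcal C$. They are the *cone geodesics*, or *rays*.

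For a cone structure, $\Sigma$ always denotes the unit vectors of $\mathcal C$. It is compact over compact sets and $h$ is complete, so $\Phi_s$ is defined for all $s\in\mathbb R$.

The boundary is *timelike* if each $T_z\partial M$ contains a timelike vector. This holds whenever $T_z\partial M$ meets $\mathcal C_z$ and does so transversally, which is the formulation in [HS]. A timelike boundary is non-degenerate: for lightlike $w$, the hyperplane $\ker g_w(w,\cdot)$ supports $A_z$, so it contains no timelike vector.

**Causality.** The vectors of $A\cup\mathcal C$ are *causal*. A *causal curve* is a locally Lipschitz curve with causal velocity almost everywhere. For $p,q\in S\subset\widehat M$, write $p\le_Sq$ if $p=q$ or a causal curve in $S$ runs from $p$ to $q$. Let $J_S^\pm(p)$ be the corresponding future and past.

The set $S$ is *causal* if it contains no closed causal curve. A causal $S$ is *causally simple* if all $J_S^\pm(p)$ are closed in $S$. It is *globally hyperbolic* if all $J_S^+(p)\cap J_S^-(q)$ are compact.

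**The lightspace.** For $v,w\in\Sigma|_{\mathring M}$, write $v\sim w$ if $w=\Phi_sv$ for some $s\in\mathbb R$ such that $\gamma_v$ stays in $\mathring M$ between $0$ and $s$. Then $\mathcal N=\Sigma|_{\mathring M}/\!\sim$, with the quotient topology. The quotient map is open, by continuity of the flow. Hence, as for any open quotient map, *$\mathcal N$ is Hausdorff if and only if the relation $\sim$ is closed.*

**Convex neighbourhoods.** Every point of $\widehat M$ has arbitrarily small open neighbourhoods $U$, called *convex*, with these standard properties.

- **(N1)** For distinct $x,y\in U$, we have $x\le_Uy$ if and only if a causal geodesic in $U$ runs from $x$ to $y$. The relation $\le_U$ is closed in $U\times U$. The pairs joined by a timelike geodesic in $U$ form an open set.
- **(N2)** A ray segment in $U$ is, up to parametrization, the only causal curve in $U$ from its initial point to its final point.

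For reference, $L$ extends to all nonzero vectors with Lorentzian Hessian [M2, Theorem 1]. By [M1, Theorem 4], one can choose $U$ so that any $x,y\in U$ are joined by a unique geodesic in $U$, with $\exp_x^{-1}y$ continuous in $(x,y)$. By [M1, Theorem 6], if a causal curve in $U$ runs from $x$ to $y$, then $\exp_x^{-1}y$ is causal, and it is lightlike only if the curve is that geodesic. These facts give (N1) and (N2).

## 3. A maximum principle

In this section $L$ is any semi-Finsler metric and any type is allowed. For the lightlike type we assume that $\partial M$ is non-degenerate.

**Lemma 1.** *Near each point of $Z$, the functions $r,r'$ are part of a coordinate system on $\Sigma$.*

*Proof.* Let $w\in Z$ lie over $z$. On $T\widehat M$ consider the four functions
$$\rho(\pi v),\qquad d\rho(v),\qquad L(v),\qquad |v|,$$
omitting $L$ unless the type is lightlike. Their fibre derivatives at $w$ are
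$$0,\qquad d\rho_z,\qquad 2g_w(w,\cdot),\qquad h(w,\cdot).$$
The middle two are independent by non-degeneracy. They vanish on $w$, while the last does not. The first function has nonzero differential, so the differentials of all the functions are independent. Near $w$, the manifold $\Sigma$ is defined by $|v|=1$, together with $L=0$ in the lightlike case. Thus $dr,dr'$ are independent on $T_w\Sigma$. ∎

Such coordinates are familiar from the study of glancing rays [Hö, §24.3].

**Lemma 2.** *Suppose that $r''\le0$ on $Z$. For each compact $K\subset\Sigma$ there is $\ell>0$ with the following property. Let $\gamma$ be a geodesic segment of length at most $\ell$ with velocities in $K$, and let $u=\rho\circ\gamma$. If $u(m)\le0$ and $u'(m)=0$ for some $m$, then $u\le0$ on the whole segment.*

*Proof.* Near a point of $Z$ take coordinates $(r,r',y)$. Since $r''(0,0,y)\le0$, the mean value theorem gives, locally,
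$$r''\le C(|r|+|r'|).$$
Near a point outside $Z$ such a bound is trivial. So it holds on $K$ with a single constant $C>0$, and
$$u''\le C(|u|+|u'|).\tag{$*$}$$
Choose $\ell$ with $C\ell(\ell+1)<1$.

Suppose that $u(b)>0$. Since $(*)$ is unchanged by reversing the variable of $u$, we may assume $b>m$. Let $P=u'(c)>0$ be the maximum of $u'$ on $[m,b]$. For $s\in[m,b]$,
$$-P\ell\le u(b)-P(b-s)\le u(s)\le u(m)+P(s-m)\le P\ell.$$
Let $c_0$ be the last zero of $u'$ in $[m,c]$. Then $0\le u'\le P$ on $[c_0,c]$, so $(*)$ gives
$$P=\int_{c_0}^cu''\le C\ell\,(P\ell+P)<P,$$
a contradiction. ∎

**Proposition 3.** *For each type, $\partial M$ is infinitesimally convex if and only if it is locally convex.*

*Proof.* Assume infinitesimal convexity, and let a geodesic $\gamma:[0,b]\to M$ start tangent to $\partial M$. Then $u=\rho\circ\gamma\ge0$ and $u(0)=u'(0)=0$. Lemma 2, with $K=\dot\gamma([0,b])$, gives $u=0$ on $[0,\min(\ell,b)]$. Repeating this finitely many times gives $u\equiv0$.

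Conversely, if $r''(w)>0$ for some $w\in Z$, then $\gamma_w$ starts tangent to $\partial M$ and immediately enters $\mathring M$. ∎

## 4. Moving causal curves off the boundary

From now on, $M$ carries a cone structure with timelike boundary.

**Proposition 4.** *If $\partial M$ is infinitesimally lightconvex, then for all $p,q\in\mathring M$,*
$$p\le_Mq\iff p\le_{\mathring M}q.$$

*Proof.* Only "⇒" needs proof. Call a causal curve in $M$ *inner* if it lies in $\mathring M$ except possibly at its final instant.

*Neighbourhoods.* Let $z\in\partial M$. Choose a timelike $T\in T_z\partial M$, and a covector $\theta$ with $\theta(v)>|v|$ for all causal $v$ at $z$. Take coordinates $(t,x^1,\dots,x^{n-1},\rho)$ centred at $z$ with $dt_z=\theta$ and $dx^i(T)=0$. On a small relatively compact neighbourhood $W$ of $z$, the field $\partial_t$ is timelike and $dt(v)\ge|v|$ for causal $v$.

Let $\ell$ be given by Lemma 2 for $K=\Sigma|_{\overline W}$. Choose a convex neighbourhood $U\subset W\cap\{|t|<\ell/2\}$ of $z$, and an open coordinate box $V\subset U$ around $z$. Every causal curve in $U$ has length less than $\ell$, and $t$ increases strictly along it.

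*Local step. If $a\in V\cap\mathring M$ and $y\in V\cap M$ are distinct and $a\le_Uy$, then an inner curve runs from $a$ to $y$.*

Consider the segment of the $t$-line from $a$ up to the level $t=t(y)$. It is timelike. It lies in $V\cap\mathring M$, because $V$ is a box and $\rho$ is constant on the segment. Let $a'$ be its last point with $a'\le_Uy$, which exists by (N1). If $a'=y$, we are done.

Otherwise $t(a')<t(y)$, and (N1) gives a causal geodesic $\gamma:[0,b]\to U$ from $a'$ to $y$. If $\gamma$ were timelike, (N1) would let us raise $a'$ further. So $\gamma$ is a ray, of length less than $\ell$.

The function $u=\rho\circ\gamma$ satisfies $u(0)>0$ and $u(b)\ge0$. If $u\le0$ somewhere in $(0,b)$, then $u$ attains a nonpositive minimum in $(0,b)$. Lemma 2 then gives $u(0)\le0$, which is false. Hence the segment from $a$ to $a'$, followed by $\gamma$, is inner.

*Global step.* Cut a causal curve in $M$ from $p$ to $q$ into finitely many arcs, each contained in $\mathring M$ or in one of the boxes $V$. Call a point *accessible* if it is $p$ or the end of an inner curve from $p$. We claim that if an arc starts at an accessible point $x$, then its endpoint $y$ is accessible.

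For an arc in $\mathring M$, concatenate. For an arc in $V$, choose a point $a\in\mathring M$ on the inner curve to $x$, so late that the rest of that curve, from $a$ on, lies in $V$. (If $x=p$, take $a=p$.) Then
$$p\le_{\mathring M}a\le_Ux\le_Uy,$$
so $y$ is accessible by the local step.

By induction $q$ is accessible. Since $q\in\mathring M$, this means $p\le_{\mathring M}q$. ∎

## 5. Proof of the Theorem

We first check two elementary facts. Let $S$ be $M$ or $\mathring M$, and let $p\in S$. Work in a chart of $S$ around $p$ whose image is a ball or a half-ball. Choose a timelike $T$ at $p$, tangent to $\partial M$ if $p\in\partial M$. For small $\varepsilon>0$ put $p^\pm=p\pm\varepsilon T$. Straight segments show that
$$p^-\le_Sx\le_Sp^+\quad\text{for all }x\in S\text{ close enough to }p.\tag{$**$}$$

**Lemma 5.** *(a) If $S$ is globally hyperbolic, it is causally simple. (b) If $S$ is causally simple, then $\le_S$ is closed in $S\times S$.*

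*Proof.* (a) Let $q_k\in J_S^+(p)$ converge to $q\in S$. By $(**)$, the $q_k$ eventually lie in the compact set $J_S^+(p)\cap J_S^-(q^+)$. Hence so does $q$. Pasts are treated in the same way.

(b) Let $p_k\le_Sq_k$, with $p_k\to p$ and $q_k\to q$ in $S$. By $(**)$, eventually $q_k\in J_S^+(p^-)$, so $p^-\le_Sq$. Now let $\varepsilon\to0$ and use that $J_S^-(q)$ is closed. ∎

The equivalence (1)⇔(1′) is Proposition 3. By Lemma 5(a), we may assume for the rest of the proof that $M$ is causally simple. In particular, $\le_M$ is closed.

### (1) implies (2)

The interior is causal because $M$ is. By Proposition 4, $J^\pm_{\mathring M}(p)=J_M^\pm(p)\cap\mathring M$, which is closed in $\mathring M$.

### (1) implies (3), for globally hyperbolic $M$

Let $v_k\sim w_k$, with $v_k\to v$ and $w_k\to w$ lying over points $p,q\in\mathring M$. We must show that $v\sim w$. After passing to a subsequence and possibly exchanging the two sequences, we have
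$$w_k=\Phi_{s_k}v_k,\qquad \gamma_{v_k}([0,s_k])\subset\mathring M,\qquad 0\le s_k\to s\in[0,\infty].$$
By $(**)$, these ray segments eventually lie in the compact set $D=J_M^+(p^-)\cap J_M^-(q^+)$. Hence $\gamma_v(\tau)\in D$ for every finite $\tau\in[0,s]$.

Suppose that $s=\infty$. Since $\Sigma|_D$ is compact, there are $\tau_j\ge0$ with $\tau_{j+1}\ge\tau_j+1$ such that $\Phi_{\tau_j}v$ converges to some $e\in\Sigma$. Then $\gamma_e([0,1])\subset D$. Passing to the limit in $\gamma_v(\tau_j+1)\le_M\gamma_v(\tau_{j+1})$ gives $\gamma_e(1)\le_M\gamma_e(0)$. This produces a closed causal curve in $M$, which is impossible.

So $s<\infty$ and $w=\Phi_sv$. The ray $\gamma_v|_{[0,s]}$ lies in $M$ and has both endpoints in $\mathring M$. If it met $\partial M$, it would do so tangentially, and by (1′) it would stay in $\partial M$ until its end. Hence it lies in $\mathring M$, and $v\sim w$.

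### If (1) fails, then (2) and (3) fail

Let $w\in Z$ satisfy $r''(w)>0$, and put $z=\pi(w)$. By Lemma 1 there are $w_k\to w$ with $r(w_k)>0$ and $r'(w_k)=0$. Choose $\delta>0$ such that $r''(\Phi_sv)>0$ for $|s|\le\delta$ and all $v$ near $w$. For such $v$, the function $\rho\circ\gamma_v$ is strictly convex on $[-\delta,\delta]$. Therefore:

- $\gamma_{w_k}([-\delta,\delta])\subset\mathring M$ for large $k$;
- $\gamma_w(s)\in\mathring M$ for $0<|s|\le\delta$, while $\gamma_w(0)=z\in\partial M$.

*Suppose that (3) holds.* Since $\Phi_\delta w_k\sim\Phi_{-\delta}w_k$ and $\sim$ is closed, we get $\Phi_\delta w\sim\Phi_{-\delta}w$. So $\Phi_\sigma w=\Phi_{-\delta}w$ for some $\sigma$ such that $\gamma_w$ stays in $\mathring M$ between $\delta$ and $\sigma$. As $\gamma_w(0)\notin\mathring M$, we have $\sigma>0$. Then $\gamma_w|_{[-\delta,\sigma]}$ is a closed causal curve in $M$, a contradiction.

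*Suppose that (2) holds.* By Lemma 5(b), the relation $\le_{\mathring M}$ is closed. Passing to the limit along the rays $\gamma_{w_k}$ gives
$$\gamma_w(-s)\le_{\mathring M}\gamma_w(s)\qquad(0<s\le\delta).$$
Fix a convex neighbourhood $U$ of $z$ and a closed coordinate ball $B\subset U$ centred at $z$. For small $s$, the ray $\gamma_w|_{[-s,s]}$ lies in the interior of $B$. A causal curve in $\mathring M$ with the same endpoints misses $z$, so by (N2) it leaves $U$. It therefore contains a point $x_s\in\partial B\cap M$, and
$$\gamma_w(-s)\le_Mx_s\le_M\gamma_w(s).$$
Let $x\in\partial B\cap M$ be a limit point of $x_s$ as $s\to0$. Since $\le_M$ is closed, $z\le_Mx\le_Mz$. As $x\neq z$, this contradicts the causality of $M$.

This completes the proof of the Theorem. ∎

**Remark on regularity.** Besides (N1) and (N2), the argument needs only that $\Sigma,r,r'$ be $C^1$ and that $X,r''$ be locally Lipschitz. The results quoted from [M1] hold for $C^{1,1}$ metrics. So the proof applies unchanged to $C^{1,1}$ Lorentzian metrics with $C^{2,1}$ boundary.
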